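\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Arf}{\operatorname{Arf}}

\title{The Signature Modulo $8$ of Fibre Bundles\\ and Even Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rovi proved that a Poincar\'e duality fibration $F^{2m}\to E\to B^{2n}$ has
$\sigma(E)=\sigma(B)\sigma(F)\in\zz_8$ when $\pi_1(B)$ acts trivially on
$(H^m(F;\zz)/torsion)\otimes\zz_4$. We give a short proof which uses no cohomology operation other than the cup product. Gluing the twisted coefficient lattice to the untwisted one exhibits $\sigma(E)-\sigma(B)\sigma(F)$, up to sign, as the signature of an even unimodular form. With one further computation the same construction allows $\zz_4$ to be replaced by $\zz_2$, as conjectured by Klaus and Teichner. We also include a direct proof of Rovi's formula for the signature modulo $8$ as an Arf invariant.
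\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The signature and its multiplicativity}

We write $\sigma(M)\in\zz$ for the signature of the cup product form on $H^{2k}(M;\rr)$ if $M$ is an oriented Poincar\'e complex of dimension $4k$, and put $\sigma(M)=0$ in other dimensions. Poincar\'e duality is required for all local coefficients. An \textbf{oriented Poincar\'e duality fibration} $F^{2m}\to E\to B^{2n}$ is a fibration of oriented Poincar\'e complexes over a connected base, such that $\pi=\pi_1(B)$ preserves $[F]$ and $E$ is oriented by $[B]$ and $[F]$.

The equality $\sigma(E)=\sigma(B)\sigma(F)$ holds when $\pi$ acts trivially on $H^*(F;\rr)$, by Chern, Hirzebruch and Serre \cite{CHS}. It fails in the examples of Kodaira \cite{Kod}, Atiyah \cite{At} and Hirzebruch \cite{Hirz}. It always holds modulo $4$. This is due to Meyer \cite{Me2} for surface bundles, to Hambleton, Korzeniewski and Ranicki \cite{HKR} for PL bundles, and to Randal-Williams \cite{RW} for Poincar\'e fibrations. Meyer also found surface bundles of signature $4$, so multiplicativity modulo $8$ needs a hypothesis. Our main purpose is to reprove the following theorem of Rovi \cite[\S6.3]{Ro1}, \cite{Ro2}.

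\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{An oriented Poincar\'e duality fibration $F^{2m}\to E\to B^{2n}$ in which $\pi$ acts trivially on $(H^m(F;\zz)/torsion)\otimes\zz_4$ satisfies
$$\sigma(E)-\sigma(B)\sigma(F)=0\in\zz_8.$$}

Rovi's proof has three stages. It builds a chain complex model for $E$ from the surgery transfer, compares twisted and untwisted Pontryagin squares by means of an equivariant Pontryagin square, and applies a chain complex version of Morita's theorem \cite{Mor} on the Brown--Kervaire invariant. Shorter arguments are known for the first stage \cite{Me1} and for Morita's theorem \cite{Tay}, but they leave the Pontryagin squares to be constructed and compared.

We replace the last two stages by a change of lattice. Let $(A,\alpha)$ be the intersection form of $F$, and consider
$$N=\{(a,b)\in A\oplus A\mid a-b\in 2A\}\quad\text{with the form }\tfrac12(\alpha\oplus-\alpha),$$
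where $\pi$ acts on the first coordinate only. This lattice is even and unimodular, and the hypothesis makes the action on $N/2N$ trivial. It follows at once that the intersection form of $B$ with coefficients in $N$ is even, so its signature is divisible by $8$. Up to sign, that signature is $\sigma(E)-\sigma(B)\sigma(F)$.

Gluing lattices along a finite quotient is classical \cite[Chapter 4]{CS}. Over a surface, divisibility by $8$ was already known for monodromy in the theta subgroup of the symplectic group, by Galatius and Randal-Williams \cite[Lemma 7.5]{GRW} and by Benson (see \cite[\S4]{BCRR}). Krannich \cite{Kr} derives it from the evenness of the intersection form of a highly connected manifold. We have not seen the coefficient lattice $N$ used for this problem.

Klaus and Teichner conjectured that it is enough for the action on mod $2$ cohomology to be trivial (see the introductions to \cite{HKR} and \cite{Ro1}). The results just quoted cover surface bundles over surfaces, and we know of no earlier proof in general. The same gluing gives one.

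\medskip
\noindent\textbf{Theorem \ref{KT}.} \textit{The conclusion of Theorem \ref{main} holds whenever $\pi$ acts trivially on $(H^m(F;\zz)/torsion)\otimes\zz_2$. In particular it holds if $\pi$ acts trivially on $H^m(F;\zz_2)$.}

\subsection{Outline}

Section \ref{one} recalls three facts about forms. It then proves Rovi's other main result, that a signature divisible by $4$ is given modulo $8$ by an Arf invariant (Theorem \ref{arf}). This takes two applications of one Gauss sum identity. The ingredients are those of Brown \cite{Br} and Taylor \cite{Tay}, and we claim only the economy of the arrangement.

Section \ref{two} proves Meyer's formula for the signature of a fibration. Section \ref{three} contains the results on multiplicativity.

The proof of Theorem \ref{main} consists of Section \ref{two} and \S\ref{z4}, together with the facts (F1) and (F2) below. It is independent of everything else in the paper.

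\section{The signature modulo $8$}\label{one}

\subsection{Background on forms}

A bilinear form $\nu$ on a finitely generated free abelian group is \textbf{unimodular} if its determinant is $\pm1$. It is \textbf{even} if every $\nu(u,u)$ is even, and \textbf{odd} otherwise. Skew-symmetric forms are even, and we assign them signature $0$. We use the following textbook facts \cite{MH}.

\begin{itemize}
\item[(F1)] If a nonsingular real symmetric form vanishes on a subspace $I$, then the induced form on $I^\perp/I$ is nonsingular and has the same signature.
\item[(F2)] An even unimodular symmetric form over $\zz$ has signature divisible by $8$ \cite[II.5.1]{MH}.
\item[(F3)] An odd indefinite unimodular symmetric form over $\zz$ is an orthogonal sum of copies of $\langle1\rangle$ and $\langle-1\rangle$ \cite[II.4.3]{MH}. Hence any unimodular symmetric form becomes such a sum after adding $\langle1\rangle\oplus\langle-1\rangle$.
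\end{itemize}

\subsection{The Arf invariant}

Let $M$ be an oriented $4k$-dimensional Poincar\'e complex, possibly disconnected. Let $\lambda$ be the intersection form on $V=H^{2k}(M;\zz_2)$. The Wu class $v\in V$ is characterized by $\lambda(x,x)=\lambda(x,v)$. The Pontryagin square, evaluated on $[M]$, is a function $q:V\to\zz_4$ with
$$q(x+y)=q(x)+q(y)+2\lambda(x,y),\qquad q(\bar a)=a\cdot a\in\zz_4,$$
where $\bar a$ is the reduction of an integral class $a$ \cite{MT}. Taking $y=x$ shows that $q(x)\equiv\lambda(x,x)\pmod 2$.

A \textbf{sublagrangian} is a subspace $K\subseteq V$ with $q(K)=0$. For $x\in V$ and $t\in K$ we then have
\begin{equation}\label{coset}
q(x+t)=q(x)+2\lambda(x,t),
\end{equation}
so $K\subseteq K^\perp$ and $q$ descends to $K^\perp/K$. Write $G(S)=\sum_{x\in S}i^{q(x)}$, where $i^2=-1$.

\begin{lemma}[{see \cite[\S1]{Tay}}]\label{gauss}
If $K$ is a sublagrangian then $G(V)=|K|\,G(K^\perp/K)$.
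\end{lemma}

\begin{proof}
By \eqref{coset}, the sum over a coset $x+K$ is $i^{q(x)}\sum_{t\in K}(-1)^{\lambda(x,t)}$. This equals $|K|\,i^{q(x)}$ if $x\in K^\perp$, and $0$ otherwise.
\end{proof}

\begin{theorem}[{Rovi \cite[\S4.3]{Ro1}}]\label{arf}
The subspace $L=\langle v\rangle$ is a sublagrangian exactly when $\sigma(M)=0\in\zz_4$. In that case $h=q/2$ is a nonsingular $\zz_2$-valued quadratic form on $W=L^\perp/L$, and
$$\sigma(M)=4\Arf(W,h)\in\zz_8.$$
\end{theorem}

\begin{proof}
We apply Lemma \ref{gauss} first to the torsion classes and then to $L$.

Let $R\subseteq V$ be the image of $H^{2k}(M;\zz)$, and $T\subseteq R$ the image of its torsion subgroup. Then $q(T)=0$. By duality, $R^\perp$ consists of the classes which evaluate to zero on $H_{2k}(M;\zz)$. So $R^\perp=\operatorname{Ext}(H_{2k-1}(M),\zz_2)$. This is the image of $\operatorname{Ext}(H_{2k-1}(M),\zz)$, which is the torsion subgroup of $H^{2k}(M;\zz)$. Thus $R^\perp=T$ and $T^\perp/T=R/T=\Lambda/2\Lambda$, where $\Lambda=H^{2k}(M;\zz)/torsion$. The lemma gives
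$$G(V)=|T|\sum_{a\in\Lambda/2\Lambda}i^{\,a\cdot a}.$$
Adding $\langle1\rangle\oplus\langle-1\rangle$ to $\Lambda$ doubles the last sum. By (F3) it turns the sum into $(1+i)^r(1-i)^s$ with $r-s=\sigma(M)$. Therefore
\begin{equation}\label{morita}
G(V)\ \text{ is a positive multiple of }\ \exp\bigl(i\,\sigma(M)\cdot\tfrac{\pi}{4}\bigr),
\end{equation}
which is Morita's theorem. Since $q(x+v)=q(v)-q(x)$, we have $G(V)=i^{q(v)}\overline{G(V)}$. Hence $\sigma(M)=q(v)\in\zz_4$, proving the first assertion.

Suppose $q(v)=0$. On $L^\perp$ we have $q(x)\equiv\lambda(x,v)=0\pmod2$. So $h$ is defined, and it refines the nonsingular alternating form induced by $\lambda$ on $W$. Choose a symplectic basis $e_1,f_1,\dots,e_g,f_g$ of $W$, so that $\Arf(W,h)=\sum_j h(e_j)h(f_j)$. The lemma gives
$$G(V)=|L|\sum_{w\in W}(-1)^{h(w)}=|L|\prod_{j=1}^g2(-1)^{h(e_j)h(f_j)}=2^g|L|\,(-1)^{\Arf(W,h)}.$$
Now compare with \eqref{morita}.
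\end{proof}

\section{The signature of a fibration}\label{two}

Fix a connected oriented Poincar\'e complex $B^{2n}$ with fundamental group $\pi$.

\begin{definition}
A \textbf{representation} is a unimodular $(-1)^n$-symmetric form $(N,\nu)$ over $\zz$ with an action of $\pi$ by isometries. Its \textbf{twisted signature} $\sigma(B;N)$ is the signature of the symmetric form
$$z\cdot z'=\langle\nu(z\cup z'),[B]\rangle\quad\text{on }H^n(B;N)/torsion.$$
\end{definition}

This form is unimodular. Indeed, $\nu$ identifies $N$ with its dual, so the universal coefficient theorem identifies $H^n(B;N)/torsion$ with the dual of $H_n(B;N)$. Poincar\'e duality identifies $H_n(B;N)$ with $H^n(B;N)$.

The twisted signature is additive under orthogonal sums and depends only on $N\otimes\rr$. If the action is trivial, the real form is the tensor product of $\nu$ with the intersection form of $B$, so that
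\begin{equation}\label{trivial}
\sigma(B;N)=\sigma(B)\sigma(N).
\end{equation}
For odd $n$ both sides are $0$, since a real symplectic form has a lagrangian.

The next result is Meyer's \cite{Me1}, and its proof goes back to \cite{CHS}. See also \cite[\S2]{RW}.

\begin{proposition}\label{meyer}
Let $F^{2m}\to E\to B^{2n}$ be an oriented Poincar\'e duality fibration with $m+n$ even. Let $A=H^m(F;\zz)/torsion$, with its intersection form and monodromy action. Then
$$\sigma(E)=(-1)^{mn}\sigma(B;A).$$
\end{proposition}

\begin{proof}
The real Serre spectral sequence has $\cE_2^{p,q}=H^p(B;H^q(F;\rr))$, which vanishes for $p>2n$ or $q>2m$. Hence $\cE_r^{2n,2m}=H^{2n+2m}(E;\rr)$ for all $r\geq2$, and evaluating products on $[E]$ gives pairings
$$\cE_r^{p,q}\times\cE_r^{2n-p,2m-q}\to\rr.$$
For $r=2$ these are nonsingular, by duality in $F$ and $B$. On $\cE_2^{n,m}$ the pairing is $(-1)^{mn}$ times the form defining $\sigma(B;A)$.

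Suppose the pairings on $\cE_r$ are nonsingular. The Leibniz rule gives $d_rx\cdot y=\pm\,x\cdot d_ry$, so $\ker d_r$ is the annihilator of $\operatorname{im}d_r$. Thus the pairings on $\cE_{r+1}$ are nonsingular, and $\cE_{r+1}^{n,m}=I^\perp/I$ with $I=\cE_r^{n,m}\cap\operatorname{im}d_r$. By (F1) and induction, $\cE_\infty^{n,m}$ has the same signature as $\cE_2^{n,m}$.

Let $J^p$ be the Serre filtration of $H^{m+n}(E;\rr)$, with $J^p/J^{p+1}=\cE_\infty^{p,m+n-p}$. We have $J^n\cdot J^{n+1}=0$, and duality on $\cE_\infty$ gives $\dim J^{n+1}=\operatorname{codim}J^n$. So $J^n=(J^{n+1})^\perp$. By (F1), $\sigma(E)$ is the signature of $J^n/J^{n+1}=\cE_\infty^{n,m}$.
\end{proof}

\section{The signature of a fibration modulo $8$}\label{three}

\subsection{The obstruction to multiplicativity}

For an oriented Poincar\'e duality fibration with $m+n=2k$, put $M=E\sqcup-(B\times F)$. The multiplicativity modulo $4$ quoted in the introduction says that $\sigma(M)=0\in\zz_4$. Theorem \ref{arf} then gives Rovi's formula \cite[\S6.2]{Ro1}
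$$\sigma(E)-\sigma(B)\sigma(F)=4\Arf(W,h)\in\zz_8,$$
with $(W,h)$ formed from $H^{2k}(M;\zz_2)$. The two theorems below show that this Arf invariant vanishes under their hypotheses. Their proofs use neither the formula nor multiplicativity modulo $4$.

\subsection{Multiplicativity with a $\zz_4$-trivial action}\label{z4}

\begin{theorem}\label{main}
An oriented Poincar\'e duality fibration $F^{2m}\to E\to B^{2n}$ in which $\pi$ acts trivially on $(H^m(F;\zz)/torsion)\otimes\zz_4$ satisfies
$$\sigma(E)-\sigma(B)\sigma(F)=0\in\zz_8.$$
\end{theorem}

\subsubsection*{Tools for the proof}

\begin{lemma}\label{even}
If a representation $(N,\nu)$ is even and $\pi$ acts trivially on $N/2N$, then $\sigma(B;N)=0\in\zz_8$.
\end{lemma}

\begin{proof}
Choose a basis $(e_i)$ of $N$. As $N/2N$ is a constant coefficient system, any $z\in H^n(B;N)$ reduces to $\sum_iz_ie_i$ with $z_i\in H^n(B;\zz_2)$. So
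$$z\cdot z\equiv\sum_{i,j}\nu(e_i,e_j)\,\langle z_i\cup z_j,[B]\rangle\pmod2.$$
The terms with $i=j$ vanish because $\nu$ is even, and the others cancel in pairs. Thus the unimodular form on $H^n(B;N)/torsion$ is even, and (F2) applies.
\end{proof}

\begin{lemma}[Gluing]\label{glue}
Let $A$ and $A'$ be representations with the same underlying form $(A,\alpha)$, whose actions $U$ and $U'$ agree modulo $2$. Then
$$N=\{(a,b)\in A\oplus A'\mid a-b\in2A\},\qquad\nu=\tfrac12(\alpha\oplus-\alpha)$$
is an even representation, and $\sigma(B;N)=\sigma(B;A)-\sigma(B;A')$.
\end{lemma}

\begin{proof}
The subgroup $N$ is invariant because $U\equiv U'\pmod 2$. Its elements are uniquely of the form $(a,b)=(x+2y,x)$ with $x,y\in A$. In the coordinates $(x,y)$,
\begin{equation}\label{form}
\nu\bigl((x,y),(x',y')\bigr)=\alpha(x,y')+\alpha(y,x')+2\alpha(y,y').
\end{equation}
So $\nu$ is integral, with matrix $\left(\begin{smallmatrix}0&\alpha\\ \alpha&2\alpha\end{smallmatrix}\right)$ of determinant $\pm1$. It is even because $\alpha(y,x)=\pm\alpha(x,y)$. Finally, $N$ has finite index in $A\oplus A'$, and the positive factor $\frac12$ does not affect signatures.
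\end{proof}

\begin{example}
For $(A,\alpha)=\langle1\rangle$, the vectors $(a,b)=(1,1)$ and $(1,-1)$ are a hyperbolic basis of $N$. The gluing replaces the odd form $\langle1\rangle\oplus\langle-1\rangle$ by an even one.
\end{example}

\subsubsection*{The algebraic statement and the proof}

\begin{proposition}\label{algebraic}
If $\pi$ acts trivially on $A/4A$ for a representation $A$, then $\sigma(B;A)=\sigma(B)\sigma(A)\in\zz_8$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{glue} with $U'$ the trivial action. For $g\in\pi$ and $(a,b)\in N$,
$$g(a,b)-(a,b)=(U(g)a-a,\,0)\in4A\oplus0\subseteq2N.$$
So $\pi$ acts trivially on $N/2N$. By \eqref{trivial} and Lemma \ref{even},
\[\sigma(B;A)-\sigma(B)\sigma(A)=\sigma(B;N)=0\in\zz_8.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $m+n$ is odd, then $\sigma(E)$ and $\sigma(B)\sigma(F)$ both vanish for dimension reasons. Otherwise Propositions \ref{meyer} and \ref{algebraic} give $\sigma(E)=(-1)^{mn}\sigma(B)\sigma(F)\in\zz_8$. The sign is immaterial, since $\sigma(B)=0$ for odd $n$.
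\end{proof}

\subsection{Multiplicativity with a $\zz_2$-trivial action}

\begin{theorem}\label{KT}
The conclusion of Theorem \ref{main} holds whenever $\pi$ acts trivially on $(H^m(F;\zz)/torsion)\otimes\zz_2$. In particular it holds if $\pi$ acts trivially on $H^m(F;\zz_2)$.
\end{theorem}

For $m$ and $n$ even we reduce to representations of rank one, that is, to double covers. This strategy is Korzeniewski's \cite{Kor}. Rovi \cite[\S6.3]{Ro1} observed that his argument assumes the form of the fibre to be diagonalizable; we avoid that assumption by stabilizing. The rank one case is known from visible $L$-theory \cite{We}. Here both the reduction and the rank one case follow from gluing and the next lemma.

\begin{lemma}\label{square}
Let $t$ be a homomorphism from $\pi$ to the additive group of symmetric $r\times r$ matrices over $\zz_2$. Give $P=\zz_2^r\oplus\zz_2^r$ the action $g(x,y)=(x,y+t(g)x)$ and the invariant form $\sum_i(x_iy_i'+y_ix_i')$. Suppose that every $t(g)$ has zero diagonal, or that $r=1$. Then the square $z^2\in H^{2n}(B;\zz_2)$ of every $z\in H^n(B;P)$, taken with this form, is zero.
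\end{lemma}

\begin{proof}
The case $n=0$ is clear, so let $n>0$. We use singular cochains modulo $2$ and Steenrod's cup-$k$ products \cite{St}. For $u$ and $w$ of degrees $p$ and $q$,
$$(u\cup_1w)(0\dots p+q-1)=\sum_{l=0}^{p-1}u(0\dots l,\ l+q\dots p+q-1)\,w(l\dots l+q).$$
We need the coboundary formula, and Hirsch's formula, which is immediate from the sum above:
\begin{align}
\delta(u\cup_kw)&=\delta u\cup_kw+u\cup_k\delta w+u\cup_{k-1}w+w\cup_{k-1}u,\label{cob}\\
(u\cup u')\cup_1w&=u\cup(u'\cup_1w)+(u\cup_1w)\cup u'.\label{hirsch}
\end{align}

Choose a path from each point of $B$ to the base point. This identifies the fibres of the coefficient system with $P$, and makes the entries of $t$ into $1$-cocycles $t_{ij}=t_{ji}$. A cocycle $z$ then consists of $n$-cochains $x_i,y_i$ with
$$\delta x_i=0,\qquad\delta y_i=\sum_jt_{ij}\cup x_j.$$
Its square pairs $z(0\dots n)$ with the transport of $z(n\dots2n)$ along the edge $(0\,n)$. Since $(t_{ij}\cup_1x_i)(0\dots n)=t_{ij}(0\,n)\,x_i(0\dots n)$, we get
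$$z^2=\sum_i(x_i\cup y_i+y_i\cup x_i)+\sum_{i,j}(t_{ij}\cup_1x_i)\cup x_j.$$
By \eqref{cob}, the first sum differs by a coboundary from
$\sum_i\delta y_i\cup_1x_i=\sum_{i,j}(t_{ij}\cup x_j)\cup_1x_i$.
So \eqref{hirsch} shows that $z^2$ is cohomologous to
$$\sum_{i,j}t_{ij}\cup(x_j\cup_1x_i).$$
For $i\neq j$, the terms $(i,j)$ and $(j,i)$ add up to $\delta\bigl(t_{ij}\cup(x_i\cup_2x_j)\bigr)$. Hence in cohomology
$$z^2=\sum_it_{ii}\,Sq^{n-1}x_i.$$
This vanishes if $t$ has zero diagonal.

If $r=1$, then $tx=0$ in cohomology because $t\cup x=\delta y$. The Cartan formula gives $t\,Sq^jx=t^2Sq^{j-1}x$ for $j\geq1$. By induction $t\,Sq^jx=0$ for all $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KT}]
Let $A=H^m(F;\zz)/torsion$, with form $\alpha$ and action $U$. The second assertion follows from the first, because $A/2A$ is a subquotient of $H^m(F;\zz_2)$. As in the proof of Theorem \ref{main}, we may assume $m+n$ even, and it suffices to show that $\sigma(B;A)=\sigma(B)\sigma(A)\in\zz_8$. If $m$ is odd then $\alpha$ is skew-symmetric, hence even, and Lemma \ref{even} applies to $A$ itself.

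Let $m$ be even. Adding $\langle1\rangle\oplus\langle-1\rangle$ with the trivial action changes neither $\sigma(A)$ nor $\sigma(B;A)$. So by (F3) we may assume $\alpha=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_r)$ with $\varepsilon_i=\pm1$. Write $U(g)=1+2X(g)$. Modulo $2$, the matrix $X(g)$ is additive in $g$. It is also symmetric modulo $2$, since $U(g)^{\mathsf T}\alpha\,U(g)=\alpha$. Define characters $\chi_i(g)=(-1)^{X(g)_{ii}}$, and let $A'$ be $(A,\alpha)$ with the action $U'=\operatorname{diag}(\chi_1,\dots,\chi_r)$.

Glue $A$ to $A'$ by Lemma \ref{glue}. In the coordinates $(x,y)$, the action on $N$ is
\begin{equation}\label{action}
g(x,y)=\bigl(U'(g)x,\ U(g)y+\tfrac12(U(g)-U'(g))x\bigr).
\end{equation}
By \eqref{form} and \eqref{action}, $N/2N$ is the system $P$ of Lemma \ref{square} with $t=\frac12(U-U')\bmod2$. This $t$ is the reduction of $X$ with its diagonal replaced by zero. So the form on $H^n(B;N)/torsion$ is even, and (F2) gives
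$$\sigma(B;A)=\sigma(B;A')=\sum_i\varepsilon_i\,\sigma(B;\zz^{\chi_i})\in\zz_8,$$
where $\zz^{\chi}$ denotes $\langle1\rangle$ with the action $\chi$.

Now glue $\zz^{\chi_i}$ to $\langle1\rangle$ with the trivial action. The same two formulas put us in the case $r=1$ of Lemma \ref{square}, so $\sigma(B;\zz^{\chi_i})=\sigma(B)\in\zz_8$. Therefore
\[\sigma(B;A)=\sigma(B)\sum_i\varepsilon_i=\sigma(B)\sigma(A)\in\zz_8.\qedhere\]
\end{proof}

\end{document}
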